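# A Sharp Volume Comparison for Spherically Embedded Stiefel and Grassmann Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** With the chordal distance, the complex Stiefel and Grassmann manifolds lie on Euclidean spheres. Pitaval, Wei, Tirkkonen and Hollanti showed that, in certain high-dimensional limits and for nearly typical radii, a metric ball and the surrounding spherical cap have the same normalized volume. We determine the error in this comparison, up to absolute constants, for all dimensions. The absolute error is determined uniformly in the radius, and the logarithm of the volume ratio is determined from the edge of the central limit window down to radius zero. It follows that in high dimension every code with at least three words is denser than its spherical image, by a factor exponential in the codimension. We also prove the conjectured upper bound on the kissing radius of Stiefel codes. A conjectured refinement of the Hamming bound is proved in high dimension and disproved in general.

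## I. Introduction

Sphere-packing bounds convert the volume of a ball into a limit on the size of a code. For Stiefel and Grassmann codes, which arise in multi-antenna communications, this volume is an integral over a random matrix ensemble. Both manifolds embed isometrically in spheres [1], [2], so it is natural to replace the ball by a spherical cap.

The volume comparison theorem of Pitaval, Wei, Tirkkonen and Hollanti [1, Thm. 2] justifies this replacement when the squared radius stays within a fixed number of standard deviations of its mean. It covers $n\times p$ Stiefel matrices as $n\to\infty$, and $p$-planes in $\mathbb C^n$ as $n,p\to\infty$ with $n-2p$ fixed. It gives no rate, and its range does not reach the spherical packing radius of a code with three or more words.

Small balls and logarithmic asymptotics were studied in [3]–[5], and Gaussian approximations in [6], [7]. In the Stiefel case, Meckes [8] gives a Gaussian error $O(1/n)$. Keating, Mezzadri and Singphu [9] improve this to $O(1/(np))$ when $p$ grows as a power of $n$. For $p=n$ the Gaussian error is super-exponentially small [10], [11], which already gives the order of the absolute error of the cap approximation in that case. The Grassmann distance is equivalent to the conductance of a chaotic cavity, whose cumulants are studied in [12]. Large deviation rates for the conductance and for the unitary group were computed by Coulomb gas methods in [13], [14].

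This paper gives matching upper and lower bounds with no relation imposed between $n$ and $p$. We decompose the eigenvalue ensemble into the orbits of a Möbius flow. Each orbit carries an explicit one-dimensional law, which is compared directly with the spherical one. The formula for this law is the density formula of Stein's method, as used in [15]. The reduction to one dimension is in the spirit of needle decompositions [16], and changes of variables in eigenvalue integrals are a standard tool, see [10].

Sections II and III fix the notation. Section IV states the volume comparison, Section V applies it to codes, and Section VI concludes. The proofs are in the appendices.

## II. The Grassmann and Stiefel Manifolds

The Stiefel manifold is $\mathcal V_{n,p}=\{Y\in\mathbb C^{n\times p}:Y^HY=I\}$, $1\le p\le n$, and $\mathcal U_n=\mathcal V_{n,n}$. The Grassmann manifold $\mathcal G_{n,p}$, $1\le p\le n/2$, is identified with the set of matrices $(YY^H-\frac pnI)/\sqrt2$. Both carry the Frobenius distance. Each is a submanifold $\mathcal M$, of dimension $m$ and codimension $k$, of a sphere $\mathcal S^{D-1}(R)$. Put $q=n-p$. The following table also defines a parameter $\beta$.

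| $\mathcal M$ | $m$ | $D$ | $R^2$ | $k$ | $\beta$ |
|---|---|---|---|---|---|
| $\mathcal V_{n,p}$ | $2np-p^2$ | $2np$ | $p$ | $p^2-1$ | $0$ |
| $\mathcal G_{n,p}$ | $2pq$ | $n^2-1$ | $pq/(2n)$ | $p^2+q^2-2$ | $(q-p)^2/(pq)$ |

If $k=0$, then $\mathcal M$ is the whole sphere. We assume $k>0$ throughout. The letters $c,C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are also absolute.

## III. Balls, Caps and Code Density

Let $\mu$ and $\sigma$ be the uniform probability measures on $\mathcal M$ and on the sphere. We describe a radius $r$ by its cosine $u=1-r^2/(2R^2)$. Write $F(u)=\mu(B(r))$ for the measure of a ball in $\mathcal M$, and $S(u)$ for the $\sigma$-measure of a cap of the same radius. Thus $F(u)=\Pr(X\ge u)$, where $X$ is the cosine of the angle between a fixed point and a uniform point of $\mathcal M$.

We use the standard cap estimates (see [17]), valid for $0\le u<1$:
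$$S(u)\le(1-u^2)^{\frac{D-1}2},\qquad S(u)\asymp\frac{(1-u^2)^{\frac{D-1}2}}{1+\sqrt D\,u}.\tag{1}$$

An $(N,\delta)$-code is a set of $N\ge2$ points with minimum distance $\delta$. Its kissing radius $\varrho$ is the supremum of the radii for which the balls around the codewords are disjoint, and its density is $\Delta=N\mu(B(\varrho))$. Viewed as a spherical code, it has density $\Delta_s=NS(u_s)$, where $u_s=\sqrt{1-\delta^2/(4R^2)}$.

## IV. Volumes

Define
$$\Psi(u)=k\log\frac1{1-u^4}+D\,\frac{\beta u^3}{1+\beta u},\qquad \varepsilon=\Psi(D^{-1/2}).$$

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for every Stiefel or Grassmann manifold:*

*(i) for all $0\le u<1$,*
$$c\,\Psi(u)-C\varepsilon\ \le\ \log\frac{F(u)}{S(u)}\ \le\ C\,\Psi(u)+C\varepsilon;$$

*(ii)* $\displaystyle c\,\varepsilon\le\sup_{-1\le u\le1}|F(u)-S(u)|\le C\varepsilon.$

The proof occupies Appendices A–D. Evaluating $\varepsilon$ gives the optimal rates.

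**Corollary 1.**
$$\sup_u|F(u)-S(u)|\asymp\begin{cases}\dfrac1{n^2}&\text{for }\mathcal V_{n,p},\\[2mm] \dfrac1{n^2}+\dfrac{(n-2p)^2}{p\,n^2}&\text{for }\mathcal G_{n,p}.\end{cases}$$

The Grassmann comparison therefore holds in the limit if and only if $p\to\infty$, and no condition on $n-2p$ is needed. The Stiefel rate does not depend on $p$. For $p=o(n)$ it cannot be obtained by comparing each side with a Gaussian, since the sphere itself is at distance of order $1/(np)$ from the Gaussian law.

Since $\Psi(u)/u^2$ increases, $\Psi(u)\ge Du^2\varepsilon$ for $u\ge D^{-1/2}$. The terms $C\varepsilon$ can thus be dropped outside the central limit window.

**Corollary 2.** *There is an absolute $z_0$ such that, for $z_0/\sqrt D\le u<1$,*
$$F(u)>S(u)\qquad\text{and}\qquad\log\frac{F(u)}{S(u)}\asymp\Psi(u).$$
*In this range, $F/S\to1$ for $\mathcal V_{n,p}$ if and only if $pu^2\to0$. For $\mathcal G_{n,p}$, it holds if and only if $nu^2\to0$ and $\beta n^2u^3\to0$.*

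For example, by (1), a cap of measure $1/N\to0$ gives the volume of the Stiefel ball with vanishing relative error exactly when $\log N=o(n)$.

## V. Kissing Radius and Density

### A. Comparison with Spherical Codes

The following is a quantitative, non-asymptotic form of [1, Prop. 2].

**Corollary 3.** *Every code with $N\ge3$ and $\max(N,D)\ge C$ satisfies*
$$\Delta\ge e^{c\Psi(u_s)}\Delta_s\ge e^{ck/16}\Delta_s.$$

*Proof.* Disjoint caps meet $\mathcal M$ in disjoint balls, so $\Delta/\Delta_s\ge F(u_s)/S(u_s)$. For $N\ge3$ we have $\delta^2\le3R^2$, hence $u_s\ge1/2$. If $D$ is large, Corollary 2 applies. On each of the finitely many remaining manifolds, $N\to\infty$ forces $\Psi(u_s)\to\infty$, and Theorem 1(i) applies. ∎

### B. The Kissing Radius of Stiefel Codes

Let $\phi(t)=\lceil t\rceil-\sqrt{\lceil t\rceil-t}$. Put $\bar\varrho^2=2\phi(\delta^2/4)$ for $\mathcal V_{n,p}$ and $\bar\varrho^2=\phi(\delta^2)/2$ for $\mathcal G_{n,p}$. The bound $\varrho\le\bar\varrho$ is proved in [1, Prop. 1] for $\mathcal G_{n,p}$ and $\mathcal U_n$, and is conjectured there for all Stiefel manifolds.

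**Proposition 1.** *Let $Y_1,Y_2\in\mathcal V_{n,p}$, and let $s_1,\dots,s_p$ be the singular values of $Y_1-Y_2$. Equal balls around $Y_1$ and $Y_2$ first meet at squared radius*
$$\sum_{i=1}^p\Big(2-\sqrt{4-s_i^2}\Big).$$
*Consequently $\varrho\le\bar\varrho$ for every Stiefel code, and the bound is attained for every possible $\delta$.*

### C. The Conjectured Hamming-type Bound

It is further conjectured in [1] that $N\mu(B(\bar\varrho))\le1$, although balls of radius $\bar\varrho$ may overlap.

**Proposition 2.** *The inequality $N\mu(B(\bar\varrho))\le1$ holds for all codes in $\mathcal V_{n,p}$ and $\mathcal G_{n,p}$ when $n\ge500$. It fails for a code of 16 points in $\mathcal U_2$.*

Both propositions are proved in Appendix E.

## VI. Conclusion

Two quantities govern the discrepancy between balls and caps: the codimension $k$ of the embedding and, for the Grassmann manifold, the asymmetry $\beta$ between $p$ and $n-p$. Theorem 1 gives the effect of both up to absolute constants, which we have not computed. Two finite-dimensional questions remain open: whether $\Delta>\Delta_s$ for all $N\ge3$ on the small manifolds excluded from Corollary 3, and which manifolds with $n<500$ violate the conjectured Hamming-type bound.

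## Appendix A. Small Balls and a Reduction

Write $L=\log\frac1{1-u^2}$ and $M(u)=\mathbb E[X;X\ge u]$. For $u\ge0$ we have $uF\le M\le F$. The next lemma is a form of the classical monotonicity formula for minimal submanifolds.

**Lemma 1.** *The function $M(u)(1-u^2)^{-m/2}$ is nonincreasing on $[0,1)$. For a sphere of dimension $m$ it is constant.*

*Proof.* The Laplacian $\nabla^2Y$ of the position vector is normal to $\mathcal M$. It is also fixed by the stabilizer of $Y$ in $\mathcal U_n\times\mathcal U_p$ (Stiefel) or $\mathcal U_n$ (Grassmann). It is therefore a multiple of $Y$. Since $|Y|=R$, we have $\langle Y,\nabla^2Y\rangle=-m$, and so $\nabla^2X=-mX/R^2$.

Also $|\nabla X|^2\le(1-X^2)/R^2$, with equality on a sphere. For smooth increasing $f$, integration by parts gives
$$m\,\mathbb E[Xf(X)]\le\mathbb E[(1-X^2)f'(X)].$$
Hence $mM\le-(1-u^2)F'$ almost everywhere. Since $M'=uF'$, the claim follows. ∎

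**Lemma 2.** *For $0<u<1$,*
$$c\,u\,2^{-k/2}\le\frac FS\,e^{-kL/2}\le\frac Cu\qquad\text{for }\mathcal V_{n,p},\tag{2}$$
$$\frac{n^2L}8-pqu-p^2\le\log\frac FS\le C(1+n^2L)\qquad\text{for }\mathcal G_{n,p}.\tag{3}$$

*Proof.* In the Stiefel case, evaluate the function in Lemma 1 at both ends. At $0$ it is at most $(\mathbb EX^2)^{1/2}=D^{-1/2}$. For the $m$-sphere its constant value is $\asymp m^{-1/2}$. Small balls are asymptotically Euclidean, so its limit at $1$ for $\mathcal M$ is $\asymp m^{-1/2}\operatorname{vol}\mathcal S^m(R)/\operatorname{vol}\mathcal M$.

By [1, Thm. 1], $\operatorname{vol}\mathcal V_{n,p}=2^{p(p+1)/2}\pi^{np-p(p-1)/2}/\prod_{i=1}^p(n-i)!$. With $n'=n-\frac{p-1}2$, Gauss's multiplication formula gives
$$\frac{\operatorname{vol}\mathcal V_{n,p}}{\operatorname{vol}\mathcal S^m(\sqrt p)}=2^{k/2}\prod_{j=-(p-1)/2}^{(p-1)/2}\frac{\Gamma(n'+j/p)}{\Gamma(n'+j)}\le2^{k/2}.$$
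The inequality follows by pairing $j$ with $-j$ and using the log-convexity of $\Gamma$. Now (2) follows from (1) and $uF\le M\le F$.

In the Grassmann case, the squared sines $s_i$ of the principal angles have density proportional to $\prod_{i<j}(s_i-s_j)^2\prod s_i^{q-p}$ on $[0,1]^p$ [7]. By homogeneity, $\Pr(\max s_i\le t)=t^{pq}$. Hence
$$F\ge(r^2/p)^{pq}=(q/n)^{pq}(1-u)^{pq}\ge e^{-p^2-pq(L+u)}.$$
For $n\ge3$ we have $(D-1)/2-pq\ge n^2/8$, so (1) gives the lower bound in (3). The upper bound follows from (1) and $F\le1$. ∎

We now rescale. Put
$$(\alpha,\lambda,\nu)=\begin{cases}(1,\ 2np,\ n)&\text{for }\mathcal V_{n,p},\\(p/q,\ p^2,\ p)&\text{for }\mathcal G_{n,p},\end{cases}\qquad b=(1-\alpha)^2,\quad v=\frac u\alpha,\quad z=\sqrt\lambda\,v.$$
Then $\beta u=bv$ and $\sqrt{\lambda/2}\le\nu\le\lambda$. For $\mathcal G_{n,p}$ we also have $k\asymp n^2$, $n^2L\ge p^2v^2$ and $pqu=p^2v$.

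In both cases $\Psi\le CkL$. Lemma 2 therefore gives the lower bound of Theorem 1(i) whenever $v\ge V$ or $L\ge V$, for a large absolute constant $V$, which we now fix. For any fixed $v_1>0$, the range $v\ge v_1$ has $\Psi\ge c(v_1)(1+kL)$. So Lemma 2 gives the upper bound there.

It remains to prove the lower bound in the *central range* $0\le v\le V$, $L\le V$, and the upper bound for $0\le v\le v_1$, with $v_1$ as small as we wish. In the central range,
$$\Psi\asymp\frac{bz^3}{\sqrt\lambda}+\frac{z^4}{\nu^2},\qquad\varepsilon\asymp\frac b{\sqrt\lambda}+\frac1{\nu^2}.\tag{4}$$
When $\alpha<1/2$, the second term in each sum is at most a constant times the first. We call an error
$$O\Big(\frac{b(1+z)}{\sqrt\lambda}+\frac{1+z^2}{\nu^2}\Big)$$
*negligible*. By (4), it is bounded by an arbitrarily small multiple of $\Psi$ plus a multiple of $\varepsilon$.

If $\lambda$ is bounded, then $\varepsilon$ is bounded below, while $\Psi$ and $|\log(F/S)|$ are bounded in the central range. For $\mathcal G_{n,p}$ this follows from (3), and for $\mathcal V_{n,p}$ only finitely many manifolds occur. So (i) and the upper bound in (ii) hold in that case. We may thus assume that $\lambda$ exceeds any prescribed absolute constant.

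## Appendix B. Decomposition into Orbits

### A. The Flow

Let $A$ be the upper left $p\times p$ block of a Haar unitary matrix of order $n$. We use the following ensembles $\zeta=(\zeta_1,\dots,\zeta_p)$.

For $\mathcal V_{n,p}$, take the eigenvalues of $A$. For $q\ge1$ their density on the unit disc is proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^2\prod(1-|\zeta_i|^2)^{q-1}$ [18]. For $q=0$ they lie on the circle, with Weyl's density proportional to $\prod_{i<j}|\zeta_i-\zeta_j|^2$. Set
$$g_t(\zeta)=\frac{\zeta+h}{1+h\zeta},\quad h=\tanh t,\qquad x(t)=\frac1p\sum_i\Re g_t(\zeta_i).$$

For $\mathcal G_{n,p}$, take the eigenvalues of $A^HA$. Their density on $[0,1]^p$ is proportional to $\prod_{i<j}(\zeta_i-\zeta_j)^2\prod(1-\zeta_i)^{q-p}$. Set
$$g_t(\zeta)=\frac{w\zeta}{1+(w-1)\zeta},\quad w=e^t,\qquad x(t)=\frac n{p^2}\sum_ig_t(\zeta_i)-1.$$

In both cases $g_t$ is a flow and $X=\alpha x(0)$. Almost surely $x'>0$, and $x$ maps $\mathbb R$ onto $(-1,1/\alpha)$.

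Define the Jacobian $J_t$ by $\mathbb Ef(\zeta)=\mathbb E[f(g_t\zeta)J_t]$. Möbius maps satisfy $|g(y)-g(y')|^2=|g'(y)||g'(y')||y-y'|^2$. Hence $J_t$ equals $\prod|g_t'(\zeta_i)|^n$ in the Stiefel case and $w^{p^2}\prod(1+(w-1)\zeta_i)^{-n}$ in the Grassmann case. Differentiating, we find in both cases
$$J_t=\exp\Big(-\lambda\int_0^tx(s)\,ds\Big).\tag{5}$$

For a positive function $a$ on an interval containing $0$, put
$$Q_a(v)=\frac{\int_{x\ge v}a(x)\exp\big(-\lambda\int_0^xy\,a(y)\,dy\big)\,dx}{\int a(x)\exp\big(-\lambda\int_0^xy\,a(y)\,dy\big)\,dx}.$$

**Lemma 3.** *Let $a$ be the derivative of the inverse function of $t\mapsto x(t)$. Then $F(u)=\mathbb E\,Q_a(v)$.*

*Proof.* By (5), $Z(\zeta)=\int J_t(\zeta)\,dt$ is almost surely finite. The chain rule gives $Z(g_t\zeta)=Z(\zeta)/J_t(\zeta)$. Therefore
$$\mathbb E[f(g_t\zeta)J_t/Z]=\mathbb E[f(\zeta)J_{-t}/Z].$$
Take $f=\mathbf 1\{x(0)\ge v\}$ and integrate over $t$. The right side becomes $F(u)$. On the left, use (5) and substitute $x=x(t)$. ∎

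The spherical law has the same form: $S(u)=Q_{a_S}(v)$, where $\lambda a_S(x)=(D-1)\alpha^2/(1-\alpha^2x^2)$ for $|x|<1/\alpha$.

We also need a reference orbit $x_0(t)$. It is the inverse function of
$$t_0(x)=\operatorname{artanh}x\ \ \text{(Stiefel)},\qquad t_0(x)=\log\frac{(1+x)(1+\alpha^2x)}{(1-\alpha x)^2}\ \ \text{(Grassmann)}.$$
Put $a_0=t_0'$ and $Q_0=Q_{a_0}(v)$. Direct differentiation gives
$$\frac{a_S}{a_0}=1-\frac1D\ \ \text{(Stiefel)},\qquad\frac{a_S}{a_0}=\Big(1-\frac2{n^2}\Big)\Big(1+\frac{bx}{(1+\alpha x)^2}\Big)\ \ \text{(Grassmann)}.\tag{6}$$

Let $I=[-\frac12,x_+]$, where $x_+$ exceeds the largest central value of $v$ by a small absolute constant, chosen so that $1-\alpha x_+\ge c$. Fix an absolute $T$ with $t_0(I)\subset[1-T,T-1]$. By compactness in $\alpha\in[0,1]$, we have $x_0'\asymp1$ on $[-T,T]$, and each derivative of $x_0$ is uniformly bounded there. Also $a_0,a_S\asymp1$ on $I$.

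### B. A One-dimensional Perturbation Lemma

**Lemma 4.** *Let $a,\tilde a\asymp1$ on $I$, let $\omega=a-\tilde a$, and let $v$ be central. Then*
$$\mathcal E:=\log\frac{Q_a(v)}{Q_{\tilde a}(v)}+\lambda\int_0^vy\,\omega(y)\,dy=\mathcal L(\omega)+O\big(\sup_I|\omega|^2+e^{-c\lambda}\big),$$
*where $\mathcal L$ is a linear functional depending only on $\tilde a,v,\lambda$ and $I$. If $|\omega(y)|\le d_0+d_1|y|^j$ on $I$, with $j=1$ or $2$, then*
$$|\mathcal L(\omega)|\le C\big(d_0+d_1(v+\lambda^{-1/2})^j\big),$$
*and $|\mathcal E|$ obeys the same bound up to $O(e^{-c\lambda})$. Moreover $Q_a(v)\ge e^{-C(1+z^2)}$. The mirror statements hold for $1-Q$ when $-\frac14\le v\le0$.*

*Proof.* The numerator of $Q_a(v)$ is $\exp(-\lambda\int_0^vya)$ times
$$\int_{x\ge v}a(x)\exp\Big(-\lambda\int_v^xy\,a(y)\,dy\Big)dx.$$
The part of this integral over $[v,x_+]$ is $\asymp1/(\sqrt\lambda(1+z))$. Beyond $x_+$, inserting the factor $x/x_+\ge1$ makes the integrand an exact derivative. That part is therefore $O(e^{-c\lambda})$, whatever the values of $a$ outside $I$.

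Consider the integral over $[v,x_+]$ with $a$ replaced by $a_s=\tilde a+s\omega$, $0\le s\le1$. Its normalized integrand is a probability density, under which $U=\lambda(x^2-v^2)$ has uniformly exponential tails. The first two $s$-derivatives of the logarithm of the integral are $\mathbb E_s\Theta$ and $\operatorname{Var}_s\Theta-\mathbb E_s(\omega/a_s)^2$, where
$$\Theta=\frac{\omega(x)}{a_s(x)}-\lambda\int_v^xy\,\omega(y)\,dy,\qquad|\Theta|\le C(1+U)\sup_{[0,x]}|\omega|.$$
The second derivative is thus $O(\sup_I|\omega|^2)$. Since $x\le v+\sqrt{U/\lambda}$, the first derivative obeys the stated bound for every $s$.

The denominator is treated in the same way, with $v=0$ and integration over all of $I$. Taylor's formula and the mean value theorem give the estimates for $\mathcal E$. The sizes of the two integrals give the lower bound on $Q_a$. ∎

Applying Lemma 4 to (6) gives
$$\log\frac{Q_0}S=\lambda b\int_0^v\frac{y^2a_0(y)}{(1+\alpha y)^2}\,dy+O\Big(\frac{b(1+z)}{\sqrt\lambda}+\frac{1+z^2}\lambda\Big).\tag{7}$$
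The first term on the right is $\asymp bz^3/\sqrt\lambda$.

## Appendix C. Fluctuations of an Orbit

### A. Concentration

Let $\xi=x-x_0$ and $\eta=\|\xi\|_{C^2[-T,T]}$. In the Stiefel case, put $\tau_j=\frac1p\Re\operatorname{Tr}A^j$. Then $\tau_1=X$ and
$$\xi(t)=(1-h^2)\sum_{j\ge1}(-h)^{j-1}\tau_j.\tag{8}$$
Fix $\theta\in(\tanh(T+1),1)$ and define
$$\eta_*=\frac1n+X^2+\sum_{j\ge2}\theta^j|\tau_j|\ \ \text{(Stiefel)},\qquad\eta_*=\frac1p+\eta\ \ \text{(Grassmann)}.$$

**Lemma 5.** *We have $\|\mathbb E\xi\|_{C^2[-T,T]}\le C/\lambda$. For $\ell\ge2$, the $L^\ell$ norms satisfy*
$$\|\eta\|_\ell\le C\Big(\sqrt{\frac\ell\lambda}+\frac\ell\lambda\Big),\qquad\|\eta_*\|_\ell\le C\Big(\frac{\sqrt\ell}\nu+\frac\ell\lambda\Big).$$

*Proof.* Haar measure on $\mathcal U_n$ satisfies a logarithmic Sobolev inequality with constant $6/n$ [19]. By [20], this implies
$$\|f-\mathbb Ef\|_\ell\le C\sqrt{\ell/n}\,\big\||\nabla f|\big\|_\ell.$$
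Since $\mathbb E\|A\|_F^2=p^2/n$, the $L^\ell$ norm of $\|A\|_F$ is at most $C(p+\sqrt\ell)/\sqrt n$.

*Stiefel case.* Invariance under $A\mapsto e^{i\varphi}A$ gives $\mathbb E\tau_j=0$, so $\mathbb E\xi=0$. We have $|\nabla X|\le p^{-1/2}$, and $|\nabla\tau_j|\le j\|A\|_F/p$ for $j\ge2$. Hence $\|X\|_\ell\le C\sqrt{\ell/D}$ and $\|\tau_j\|_\ell\le Cj(\sqrt\ell/n+\ell/D)$. Now sum over $j$, using (8).

*Grassmann case.* For $j\le3$ and $|t|\le T$, we have $|\nabla x^{(j)}(t)|\le Cn\|A\|_F/p^2$. Therefore
$$\|x^{(j)}(t)-\mathbb Ex^{(j)}(t)\|_\ell\le C(\sqrt\ell/p+\ell/p^2).$$
The same bound holds for $\|x-\mathbb Ex\|_{C^2}$, because $\|f\|_{C^2}\le C\sum_{j\le3}\int_{-T}^T|f^{(j)}|$.

It remains to estimate the mean. If $\chi$ is smooth and vanishes at $0$ and $1$, the divergence of the vector field $\sum\chi(\zeta_i)\partial_i$ with respect to the ensemble is
$$\sum_{i,j}\frac{\chi(\zeta_i)-\chi(\zeta_j)}{\zeta_i-\zeta_j}-(q-p)\sum_i\frac{\chi(\zeta_i)}{1-\zeta_i},\tag{9}$$
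with diagonal terms $\chi'(\zeta_i)$. It has mean zero.

Take $\chi(y)=y(1-y)/(1+(w-1)y)$ and put $\Sigma=\sum(1-g_t(\zeta_i))$. Then (9) equals $\Sigma^2-(p-\Sigma)(q-\Sigma)/w$. In terms of $x$, we obtain $\mathbb EP_t(x(t))=0$, where
$$P_t(x)=(1+x)(1+\alpha^2x)-w(1-\alpha x)^2.$$
Since $P_t$ is quadratic and $P_t(x_0(t))=0$,
$$\mathbb E\xi(t)=\frac{\alpha^2(w-1)\operatorname{Var}x(t)}{P_t'\big(\frac12(\mathbb Ex(t)+x_0(t))\big)}.$$
The affine function $P_t'$ is at least $\min(1,w)$ at both ends of $[-1,1/\alpha]$. The variance and its first two $t$-derivatives are $O(p^{-2})$. The function $\mathbb Ex$ and its first two derivatives are bounded, because $\mathbb E\sum\zeta_i=p^2/n$. Hence $\|\mathbb E\xi\|_{C^2}\le C/p^2$. ∎

Markov's inequality with $\ell$ proportional to $\lambda$ shows that $\eta$ and $\eta_*$ exceed a fixed small constant with probability $O(e^{-c\lambda})$. Summing the exponential series gives
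$$\mathbb Ee^{s\eta_*}\le Ce^{Cs^2/\nu^2}\qquad(0\le s\le c\lambda).\tag{10}$$

### B. First Expansion

When $\eta$ is below a small absolute constant, inverting $x=x_0+\xi$ gives, on $I$,
$$a=a_0+\mathcal D\xi+O(\eta^2),\qquad\mathcal D\xi:=-\big(a_0\cdot(\xi\circ t_0)\big)'.\tag{11}$$
Lemma 4 and an integration by parts then give
$$\log\frac{Q_a}{Q_0}=\Lambda+\mathcal L(\mathcal D\xi)+O\big((1+z^2)\eta^2+e^{-c\lambda}\big),\tag{12}$$
where
$$\Lambda=-\lambda\int_0^vy\,\mathcal D\xi(y)\,dy=\lambda\Big(va_0(v)\,\xi(t_0(v))-\int_0^{t_0(v)}\xi(t)\,dt\Big).$$

### C. Refined Expansion

For Stiefel manifolds with $p\ll n$, the error in (12) is too large. Most of it comes from the position of $\zeta$ on its orbit, on which $a$ does not depend. By (8),
$$x(t)=\tanh(t+\operatorname{artanh}X)+\xi_*(t),\qquad\xi_*=(1-h^2)\sum_{j\ge2}(-h)^{j-1}(\tau_j-X^j).$$
Here $\|\xi_*\|_{C^4[-T-1,T+1]}\le C\eta_*$.

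When $\eta_*$ is small, shift time by $\operatorname{artanh}X$. The perturbation becomes $\xi_*-X\xi_*'+O(X^2\eta_*)$ in $C^2$. By (6) and (11), $a-a_S=\omega+O(\eta_*^2)$, where
$$\omega(y)=\frac1{D(1-y^2)}+\sum_{j\ge2}(j-1)(-y)^{j-2}(\tau_j-X^j)-X\,\mathcal D(\xi_*')(y).\tag{13}$$
Phase invariance gives $\mathbb E\tau_j=\mathbb EX\tau_j=0$ for $j\ge2$, and $\mathbb EX^3=0$. Also $\mathbb EX^2=1/D$, and $\mathbb E|X|^j\le C/D^2$ for $j\ge4$. Therefore
$$\mathbb E\omega(y)=\frac{y^2}{D(1-y^2)}+O(D^{-2}).$$

In the Stiefel case put $Q_*=S$. In the Grassmann case put $Q_*=Q_0$ and $\omega=\mathcal D\xi$. Let $G=\log(Q_a/Q_*)$, and let $\Omega$ be the event that $\eta_*$ is below a small absolute constant. On $\Omega$, Lemma 4 gives
$$G=G_1+O\big((1+z^2)\eta_*^2\big),\qquad G_1=-\lambda\int_0^vy\,\omega(y)\,dy+\mathcal L(\omega).\tag{14}$$
The bound $|G_1|\le C(1+z^2)\eta_*$ holds everywhere, and $\Pr(\Omega^c)=O(e^{-c\lambda})$. Lemmas 4 and 5 now yield
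$$\mathbb E[G;\Omega]=O\Big(\frac{1+z^2}{\nu^2}\Big)+\begin{cases}\frac12\big(u^2+\log(1-u^2)\big)&\text{for }\mathcal V_{n,p},\\0&\text{for }\mathcal G_{n,p}.\end{cases}\tag{15}$$

## Appendix D. Proof of Theorem 1

### A. The Upper Bound in (i)

Put $\gamma=(1+z^2)/\nu$, and let $0\le v\le v_1$ with $v_1$ small. Since $Q_*\ge e^{-C(1+\lambda v_1^2)}$, Lemma 3 gives
$$F/Q_*=\mathbb E[e^G;\Omega]+O(e^{-c\lambda}).\tag{16}$$
By (15), $|\mathbb E[G;\Omega]|\le C\gamma^2$. By (10), (14) and the Cauchy–Schwarz inequality,
$$\mathbb E[|G|^je^{|G|};\Omega]\le C\gamma^je^{C\gamma^2}\qquad(j=2,3).\tag{17}$$
Use $e^G\le1+G+G^2e^{|G|}$ for an upper bound on (16), and Jensen's inequality for a lower bound. This gives $|\log(F/Q_*)|\le C\gamma^2$. By (4), together with (7) in the Grassmann case,
$$|\log(F/S)|\le C(\Psi+\varepsilon)\qquad(0\le v\le v_1).\tag{18}$$
This completes the upper bound. The mirror part of Lemma 4 gives the same estimate for $(1-F)/(1-S)$ when $-v_1\le v\le0$, with $\Psi(|u|)$ on the right.

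### B. A Gain from a Second Flow

**Lemma 6.** *In the central range,*
$$\log\frac F{Q_0}\ge c\,p^2v^4\,\mathbf 1\{\alpha\ge\tfrac12\}-C\,\frac{1+z^2}\lambda.$$

*Proof.* Suppose first that $\alpha\ge1/2$ and $v>0$. We move every eigenvalue by the flow $\Phi_s$ of a vector field $\chi$ chosen so that
$$\mathbb E\,\partial_s\Lambda(\Phi_s\zeta)\big|_{s=0}\ge c\,p^2v^2.\tag{19}$$

*Stiefel case.* Here $\Lambda=2n\sum\Re\psi(u\zeta_i)$, where $\psi(y)=\frac y{1+y}-\log(1+y)$ and $\psi'(y)=-y/(1+y)^2$. Take $\chi(\zeta)=\zeta^3-\bar\zeta$. Along its flow,
$$\partial_s(1-|\zeta|^2)=2(1-|\zeta|^2)\Re\zeta^2,$$
so the disc and the circle are preserved. The divergence with respect to the ensemble, including the case $q=0$, is
$$2\sum_{i<j}\Re\frac{\chi(\zeta_i)-\chi(\zeta_j)}{\zeta_i-\zeta_j}+(2q+4)\sum_i\Re\zeta_i^2.\tag{20}$$
Put $H=\sum|\zeta_i|^2$. By phase invariance, the left side of (19) equals $2nu^2\,\mathbb EH$. Expanding the Vandermonde determinant in the orthogonal monomials gives $\mathbb EH=\sum_{j=1}^p\frac j{q+j}\asymp p^2/n$. This proves (19).

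*Grassmann case.* With $w=e^{t_0(v)}$, we have $\Lambda=\sum f(\zeta_i)+\text{const}$, where
$$f'(y)=\frac{n(w-1)^2(y_*-y)}{(1+(w-1)y)^2},\qquad y_*=\frac{va_0(v)w-(w-1)}{(w-1)^2}.$$
Here $w-1\asymp v$, and $y_*=O(1)$ because its numerator is $O(v^2)$. Take $\chi(y)=y(1-y)(y_*-y)$, and put $H=p\asymp p^2/n$. The left side of (19) is at least
$$c\,nv^2\,\mathbb E\sum_i\zeta_i(1-\zeta_i)(\zeta_i-y_*)^2.$$
When $p\to\infty$ and $p/n$ converges in $[\frac13,\frac12]$, the mean empirical law of the $\zeta_i$ converges to an absolutely continuous law on $[0,1]$, the Wachter law [21]. Passing to subsequences in $p/n$ and $y_*$ shows that the last expectation is at least $cp$ for large $p$. This proves (19).

*Both cases.* Let $K_s$ be the Jacobian of $\Phi_s$ with respect to the ensemble, and evaluate $\Lambda$ and $\xi$ at $\Phi_s\zeta$. For $0\le s\le1$, with $H$ taken at $s=0$,
$$|\partial_s^2\Lambda|\le Cnv^2H,\qquad\|\partial_s\xi\|_{C^2}\le C\sqrt{H/p}\le C,\qquad|\partial_s^2\log K_s|\le C(p^2+nH).\tag{21}$$
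The first two bounds follow by direct differentiation. In the Stiefel case we use that $\Phi_s\zeta_i$ and its first two $s$-derivatives are $O(|\zeta_i|)$. For the third, $\partial_s\log K_s$ is (9) or (20) evaluated at $\Phi_s\zeta$. Each difference quotient there has bounded $s$-derivative, since $\chi$ and its derivative along the flow are Lipschitz. We also have $\mathbb E\,\partial_s\log K_s|_{s=0}=0$ and $|\log K_s|\le C\lambda$.

Take $s=s_0v^2$ with $s_0$ small. By Lemma 3, $F=\mathbb E[Q_a(\Phi_s\zeta)K_s]$. Restrict this expectation to the event that $\eta(\zeta)$ is below a small constant. On that event (12) applies at $\Phi_s\zeta$, by (21). Apply Jensen's inequality. Every explicit term in (12) has $L^2$ norm $O(\lambda)$, so removing the restriction afterwards costs $O(\lambda e^{-c\lambda})$. By Lemma 5, (19) and (21), at $\Phi_s\zeta$ we have
$$\mathbb E\Lambda\ge cp^2v^2s-Cp^2s^2-Cz^2/\lambda,\qquad\mathbb E\log K_s\ge-Cp^2s^2,$$
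$$|\mathbb E\mathcal L(\mathcal D\xi)|\le C(s+1/\lambda),\qquad\mathbb E\eta^2\le C(1/\lambda+s^2p/n).$$
Since $(1+z^2)p/n\le Cp^2$ and $s\le z^2/\lambda$, it follows that
$$\log(F/Q_0)\ge cp^2v^2s-Cp^2s^2-C(1+z^2)/\lambda.$$
A small absolute $s_0$ gives the claim. If $\alpha<1/2$ or $v=0$, use the same Jensen argument with $s=0$. ∎

For $\mathcal G_{n,p}$ we have $\lambda=\nu^2$, so the errors in Lemma 6 and (7) are negligible. Adding the two estimates and using (4) proves the lower bound in (i).

### C. The Lower Bound for the Stiefel Manifold

In the central range $\Psi\asymp p^2u^4$. We choose a small constant $\gamma_0\le v_1^2$ in Case 1, and then a large constant $p_0$ in Case 2.

*Case 1: $pu^2\le\gamma_0$.* Put $W=n\Re\operatorname{Tr}A^2-\frac12(DX^2-1)$. By (13), (14) and Lemma 5,
$$\|G+u^2W\|_{L^2(\Omega)}\le C\big(pu^2(u+D^{-1/2})+1/n\big).$$
We have $(\operatorname{Tr}A)^2=s_{(2)}+s_{(1,1)}$ and $\operatorname{Tr}A^2=s_{(2)}-s_{(1,1)}$, in terms of Schur polynomials of $A$. By Schur orthogonality these two polynomials are orthogonal, with squared norms $\frac{p(p+1)}{n(n+1)}$ and $\frac{p(p-1)}{n(n-1)}$. Together with phase invariance, this gives
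$$\mathbb EW^2=\frac{np(np-1)}{n^2-1}-\frac{n(n-p)}{n^2-1}+\frac14\Big(\frac{3n(np-1)}{p(n^2-1)}-1\Big)=p^2-\frac12+O\Big(\frac pn\Big).$$
Expand $e^G$ in (16) to second order. The first-order term is $-u^4/4+O(u^6+(1+z^2)/n^2)$ by (15), and the remainder is controlled by (17). We obtain
$$\frac FS=1+\frac{p^2-1}2u^4+O\Big(p^2u^4\big(u+D^{-1/2}+pu^2\big)+\frac{1+z^2}{n^2}\Big).$$
For small $\gamma_0$ and large $D$, this gives $\log(F/S)\ge ku^4/4$ up to a negligible error.

*Case 2: $pu^2\ge\gamma_0$ and $p\ge p_0$.* Lemma 6 and (7) give
$$\log(F/S)\ge cp^2u^4-C(u^2+1/D).$$
Here $u^2+1/D\le p^2u^4\big((p\gamma_0)^{-1}+(p\gamma_0)^{-2}\big)$, so the first term dominates when $p_0$ is large.

*Case 3: $pu^2\ge\gamma_0$ and $p<p_0$.* Now $u$ lies in a fixed compact subset of $(0,1)$. Fix $p$, and let $n\to\infty$ along a sequence on which $u$ converges. The matrix $\sqrt nA$ converges in law to a matrix $\Xi$ of independent standard complex Gaussians.

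In (13) and (14), the contributions of the terms with $j\ge3$, of $X\mathcal D(\xi_*')$, of $\mathcal L$ and of the remainder all tend to zero in probability. Hence $G$ converges in law to
$$\tfrac12\log(1-u^2)-u^2\Big(\Re\operatorname{Tr}\Xi^2-\tfrac1p(\Re\operatorname{Tr}\Xi)^2\Big).$$
Split $\Xi$ into its Hermitian and skew-Hermitian parts. The bracket is then half the difference of independent chi-squared variables with $p^2-1$ and $p^2$ degrees of freedom. Fatou's lemma gives
$$\liminf\frac FS\ge(1-u^2)^{1/2}(1+u^2)^{-(p^2-1)/2}(1-u^2)^{-p^2/2}=(1-u^4)^{-k/2}.$$
By compactness, $\log(F/S)\ge\Psi/4$ throughout this case once $n$ exceeds an absolute constant. This completes the proof of (i).

### D. Proof of (ii)

For $|v|\le v_1$, (1) and (4) give
$$S(|u|)\le e^{-z^2/4},\qquad\Psi(|u|)\le Cv_1z^2,\qquad\Psi(|u|)+\varepsilon\le C\varepsilon(1+z^4).$$
If $v_1$ is small, (18) and its mirror version therefore yield
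$$|F-S|\le C\varepsilon(1+z^4)e^{-z^2/8}\le C\varepsilon.$$
For $|v|\ge v_1$, the tails of both laws are at most their values at $|v|=v_1$. These are $O(e^{-c\lambda})=O(\varepsilon)$. This proves the upper bound.

For the lower bound, take $u=z_0/\sqrt D$ with $z_0$ a large constant. If $D$ is large, then $S(u)\ge c$, and (i) gives $\log(F/S)\ge c\varepsilon$. Hence $F-S\ge c\varepsilon$. On each of the finitely many remaining manifolds, (i) gives $F/S\to\infty$ as $u\to1$, so $F\not\equiv S$. ∎

## Appendix E. Proofs of Propositions 1 and 2

### A. Proposition 1

The balls first meet at radius $\min_Y\max_i\|Y-Y_i\|_F$, where $Y$ ranges over $\mathcal V_{n,p}$. Put $E_\pm=Y_1\pm Y_2$ and $P=(E_+^HE_+)^{1/2}$. Since $E_+^HE_++E_-^HE_-=4I$, the eigenvalues of $P$ are $\sqrt{4-s_i^2}$. Averaging the two squared distances gives
$$\max_i\|Y-Y_i\|_F^2\ge2p-\Re\operatorname{Tr}Y^HE_+\ge2p-\operatorname{Tr}P.$$
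If $P$ is invertible, take the polar factor $Y=E_+P^{-1}$, which is the midpoint proposed in [1]. The matrix $E_+^HE_-$ is skew-Hermitian, so $\Re\operatorname{Tr}Y^HE_-=0$. Thus $Y$ is equidistant from $Y_1$ and $Y_2$, and both inequalities are equalities. The singular case follows by continuity, on replacing $Y_2$ by $e^{i\varphi}Y_2$ and letting $\varphi\to0$.

For a pair at distance $\delta$, put $t_i=s_i^2/4\in[0,1]$, so that $\sum t_i=\delta^2/4$. The convex function $2\sum(1-\sqrt{1-t_i})$ attains its maximum at a vertex of this polytope. There, at most one $t_i$ lies outside $\{0,1\}$, and the value is $2\phi(\delta^2/4)$. A pair of diagonal matrices attains it. ∎

### B. Proposition 2

For $N=2$, some pair at distance $\delta$ has kissing radius $\bar\varrho$, by Proposition 1 or [1]. The inequality then follows from disjointness.

Let $N\ge3$, so that $y:=\delta^2/(2R^2)\le3/2$. Let $u_1$ be the cosine corresponding to $\bar\varrho$. Since $\phi(t)\le t$, we have $\bar\varrho^2\le\delta^2/2$ and $u_1\ge1/4$. Moreover $\phi(t)\le0.6t$ for $t\le\frac12$, and $\phi(t)\ge0.29$ for $t\ge\frac12$. In either case,
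$$1-u_1^2=\frac{\bar\varrho^2}{R^2}\Big(1-\frac{\bar\varrho^2}{4R^2}\Big)\le\Big(1-\frac1{14p}\Big)y.$$
We use $m\ge np$, and Rankin's theorem [22] that $\mathbb R^d$ contains at most $2d$ nonzero vectors with pairwise nonpositive inner products.

If $y\ge1$, then $N\le2D$. Lemma 1 gives $F(u_1)\le4M(u_1)\le4(15/16)^{m/2}\le4e^{-n/32}$.

If $y<1$, put $u_2=\sqrt{1-y}$. For the codewords in a ball of cosine $u_2$, the components orthogonal to the center have pairwise nonpositive inner products. So the ball contains at most $2D$ codewords. Averaging over the center, as in the Elias bound, gives $NF(u_2)\le2D$. By Lemma 1,
$$F(u_1)\le4M(u_1)\le4\Big(1-\frac1{14p}\Big)^{m/2}M(u_2)\le4e^{-n/28}F(u_2).$$
In both cases $NF(u_1)\le16n^2e^{-n/32}$, which is less than $1$ for $n\ge500$.

For the counterexample, multiply the identity and the three Pauli matrices by $\pm1$ and $\pm i$. This is the known orthoplex code in $\mathcal U_2$ (see [23]). It has $N=16$, $\delta=2$, $\bar\varrho^2=2$ and $u_1=\frac12$. In $\mathcal U_2$ we can write $X=t\cos\varphi$, where $\varphi$ is uniform and $t$ is independent with density $\frac2\pi\sqrt{1-t^2}$. Using $\arccos y\ge\sqrt{1-y^2}$,
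$$F(\tfrac12)=\frac4{\pi^2}\int_{1/2}^1\sqrt{1-t^2}\,\arccos\frac1{2t}\,dt\ge\frac2{\pi^2}\int_{1/4}^1\frac{\sqrt{(1-s)(s-\frac14)}}s\,ds=\frac1{4\pi}.$$
Hence $N\mu(B(\bar\varrho))\ge4/\pi>1$. ∎
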